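# Angles and face numbers of random polytopes for every rotationally invariant law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit formulas for the expected internal angles of random simplices are known for beta, beta′ and Gaussian vertices. We obtain them for independent vertices with arbitrary, possibly different, rotationally invariant laws. Each expected angle is one double integral, in every dimension and without regularity or moment assumptions. Integrals of the same kind give the expected f-vector of the convex hull of any number of such points. We also compute all face intensities of Poisson–Laguerre tessellations with a general weight law, and prove a sharp upper bound for expected angle sums.

## 1. Known results and new results

Write $[n]=\{1,\dots,n\}$, $X_K=\operatorname{conv}(X_i:i\in K)$ and $P=X_{[n]}$. Internal and external angles are denoted by $\beta$ and $\gamma$, and the full angle is $1$. Let $\sigma_k$ be the sum of the internal angles of a simplex at its $k$-vertex faces. Let $\upsilon_j$ denote the conic intrinsic volumes and $\kappa_m$ the volume of the unit $m$-ball. A random vector is *radial* if its law is invariant under orthogonal maps and has no atom at $0$.

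### Previous work

Kabluchko [1], building on [2], gave a recursion for the expected internal angles of beta and beta′ simplices. He solved it in [3]. For $n=d+1$ i.i.d. points with density proportional to $(1-|z|^2)^{(\alpha-d)/2}$ on the unit ball of $\mathbb R^d$, the result is

$$
\mathbb E\,\beta(X_{[k]},P)=c_{\alpha n/2}\int_{\mathbb R}(\cosh u)^{-\alpha n-2}\Big(\frac12+\mathrm i\,c_{(\alpha-1)/2}\int_0^u\cosh^\alpha v\,dv\Big)^{n-k}du, \tag{1}
$$

where $c_b=\Gamma(b+\frac32)/(\sqrt\pi\,\Gamma(b+1))$. That paper also treats beta′ laws and the typical Poisson–Voronoi cell, and proves the conjectures of [1].

Kabluchko and Steigenberger [4] extended the angle and f-vector formulas to beta points with unequal parameters. Kabluchko and Schange [5] treated Gaussian points with unequal variances.

The approach of [1–4] rests on the canonical decomposition of Ruben and Miles [6], which characterizes the beta-type laws. For a general radial law, Zhao, Tong and Huang [7], extending Carnal's planar result, computed the expected number of facets. This determines the expected f-vector only for $d\le3$. To my knowledge, no formula of bounded integral multiplicity was known for all internal angles or all face numbers.

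### The main theorem

Let $X$ be radial in $\mathbb R^d$, $d\ge3$. Let $\xi$ be its first coordinate and $F$ the distribution function of $\xi$. With the convention $\sqrt{-a}=\mathrm i\sqrt a$ for $a>0$, put

$$
H(x,y)=\mathbb E\left[\frac{\xi}{\sqrt{\xi^2-x^2-y^2}}\,;\ \xi>|y|\right],\qquad D=-\frac1y\frac{\partial}{\partial y}.
$$

For radial $X_1,\dots,X_n$ with associated functions $F_i,H_i$, and for $\emptyset\ne K\subseteq J\subseteq[n]$, define

$$
\Theta(K,J)=\frac1{2\pi}\iint_{\mathbb R^2}\operatorname{Re}D\Big[\prod_{i\in K}2\operatorname{Re}H_i\prod_{j\in J\setminus K}H_j\Big]\prod_{l\notin J}F_l(y)\,dx\,dy. \tag{2}
$$

Section 2 shows that this integral always converges absolutely.

**Theorem 1.** Let $X_1,\dots,X_n$ be independent radial vectors in $\mathbb R^d$, with $d\ge3$ and $n\ge d+1$. Let $K\subseteq[n]$ with $1\le|K|\le d$.

**(a)** If $n=d+1$, then
$$\mathbb E\,\beta(X_K,P)=\Theta(K,[n]).$$

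**(b)** For every $n\ge d+1$,
$$\mathbb P(X_K\text{ is a face of }P)=2\sum_{J\supseteq K,\ |J|\in\{d,d-2,\dots\}}\Theta(K,J).$$

**(c)** Let $C_K$ be the tangent cone of $P$ at $X_K$. For $1\le m\le d$,
$$\mathbb E[\upsilon_{m-1}(C_K);\,X_K\text{ is a face of }P]=\sum_{J\supseteq K,\ |J|=m}\Theta(K,J).$$

For i.i.d. points, (b) gives the whole expected f-vector:
$$
\mathbb E f_{k-1}(P)=2\sum_{m\in\{d,d-2,\dots\},\ m\ge k}\binom nm\binom mk\,\Theta([k],[m]).
$$
The case $n=d+2$, $k=1$ solves Sylvester's problem for every radial law.

Part (b) also gives $\mathbb P(z\notin P)$ for every fixed $z\ne0$. Indeed, this is the probability that an additional point, uniform on the sphere of radius $|z|$, is a vertex.

### Poisson–Laguerre tessellations

The next theorem extends the Poisson–Voronoi application of [1, 3]. Take a unit-intensity Poisson process in $\mathbb R^d$, $d\ge2$, with i.i.d. marks $\rho\ge0$ satisfying $\mathbb E\rho^d<\infty$. The Laguerre cell of a generator $(z,\rho)$ consists of the points $c$ at which it minimizes the *power* $|c-z|^2-\rho^2$. Let $\nu_j$ be the mean number of $j$-faces per unit volume.

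Lautensack and Zuyev [8] give integral formulas for the mean total $j$-volume of the $j$-faces. For $j=0$ this is $\nu_0$, which determines all $\nu_j$ only in the plane. Face intensities for special beta-type weight measures are in [9].

With $t_+^0=\mathbf 1_{\{t>0\}}$, put
$$
\Lambda_m(t)=\kappa_m\,\mathbb E(t+\rho^2)_+^{m/2},\qquad
M(t,x)=\frac12\Lambda_{d-1}(t-x^2)+\mathrm i\int_0^x\Lambda_{d-2}(t-x^2+v^2)\,dv .
$$

**Theorem 2.** For $0\le j\le d$,
$$
\nu_j=\frac{\kappa_d}{d+1}\binom{d+1}{j}\iint_{\mathbb R^2}(2\operatorname{Re}M)^{d+1-j}\,M^{j}\,\Lambda_d'(t)e^{-\Lambda_d(t)}\,dx\,dt .
$$

In particular, this gives the probability $\nu_d$ that a typical generator has a non-empty cell. It also gives the expected number $(d+1-j)\nu_j/\nu_d$ of $j$-faces of the typical cell.

### A sharp bound

**Theorem 3.** Let $d\ge3$ and $n=d+1$. Let $X_1,\dots,X_n$ be independent in $\mathbb R^d$, each symmetric about $0$ and giving no mass to any affine hyperplane. For $1\le k\le d-1$,
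$$
\mathbb E\,\sigma_k(P)\le 2^{k-n}\left[\binom nk-\binom{n-2}k\right].
$$
The right side is the supremum of the left side even over i.i.d. radial vertices.

For example, the supremum of the expected vertex-angle sum is $2^{1-d}$.

### Method

For Gaussian points with unequal variances, face probabilities are sums of products of an internal and an external angle. We show that each such product is the value of the expression (2), which is linear in the law of each point separately. Uniqueness of Laplace transforms then gives all radial laws. Laplace inversion in a single variance was used by Kabluchko and Zaporozhets [10] for Gaussian absorption probabilities.

## 2. The double integral

Write $r^2=x^2+y^2$. Let $S>0$ be the norm of the first three coordinates of a radial vector $X$. By Archimedes' theorem, $\xi$ is uniform on $[-S,S]$ given $S$. For $s>0$ put
$$
h_s(x,y)=\frac{\sqrt{s^2-r^2}-\mathrm i|x|}{2s}\mathbf 1_{\{|y|<s\}},\qquad
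\ell_s(x,y)=\frac{\mathbf 1_{\{|y|<s\}}}{2s\sqrt{s^2-r^2}}.
$$
For $|y|<s$, direct integration gives
$$
\int_{|y|}^s\frac{u\,du}{2s\sqrt{u^2-r^2}}=h_s(x,y)=\int_{|y|}^\infty u\,\ell_s(x,u)\,du .
$$
Both integrands have $L^1$-norm at most $1$, because $\int_I|v|^{-1/2}dv\le4s$ for any interval $I$ of length at most $s^2$. By Fubini's theorem, $H$ is well defined and absolutely continuous in $y$, and

$$
H=\mathbb E\,h_S,\qquad DH=\mathbb E\,\ell_S\quad\text{a.e.} \tag{3}
$$

Moreover, $\mathbb E|\ell_S|<\infty$ almost everywhere.

Put $w=\sqrt{s^2-y^2}$. For $|x|\le w$ we have $2s|h_s|=w$ and $2s|\operatorname{Im}h_s|=|x|$. For $|x|>w$ we have $2s|h_s|=|x|-\sqrt{x^2-w^2}\le w^2/|x|$. Hence

$$
|h_s|\le\frac12,\qquad |\operatorname{Im}h_s|\le\frac12\min\Big(\frac{|x|}w,\frac w{|x|}\Big). \tag{4}
$$

Let $\theta(s_1,\dots,s_n)$ be the integral (2) with $H_i=h_{s_i}$ and with $F_l$ the uniform distribution function on $[-s_l,s_l]$.

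**Lemma 4.** The function $\theta$ is bounded and continuous on $(0,\infty)^n$. For independent radial vectors, the function $\operatorname{Re}D[\cdots]$ in (2) is integrable, and
$$\Theta(K,J)=\mathbb E\,\theta(S_1,\dots,S_n).$$

*Proof.* First take $H_i=h_{s_i}$. By the product rule, $D[\cdots]$ is a sum of $|J|$ terms, each of the form $(2\operatorname{Re}\ell_{s_p})Z$ or $\ell_{s_p}Z$. Here $Z$ is a product of factors $2\operatorname{Re}h_{s_i}$ and $h_{s_j}$.

These factors have modulus at most $1$, so $|Z|\le1$ and $|\operatorname{Im}Z|\le\sum_j|\operatorname{Im}h_{s_j}|$. The real part of each term is therefore bounded in modulus by
$$
2\operatorname{Re}\ell_{s_p}+|\operatorname{Im}\ell_{s_p}|\sum_j|\operatorname{Im}h_{s_j}|.
$$

Polar coordinates give $\iint2\operatorname{Re}\ell_s=2\pi$. Next fix $|y|<\min(s,s')$ and put $w'=\sqrt{s'^2-y^2}$. Using (4) and splitting at $x=2w$,
$$
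\begin{aligned}
\int_{\mathbb R}|\operatorname{Im}\ell_s|\,|\operatorname{Im}h_{s'}|\,dx
&\le\frac1{2s}\int_w^\infty\frac{\min(x/w',w'/x)}{\sqrt{x^2-w^2}}\,dx\\
&\le\frac1{2s}\Big(\operatorname{arcosh}2+\frac2{\sqrt3}\int_0^\infty\min\Big(\frac x{w'},\frac{w'}x\Big)\frac{dx}x\Big)\le\frac2s .
\end{aligned}
$$
For other $y$ the integrand vanishes, so the integral over the plane is at most $4$. Thus

$$
\iint|\operatorname{Re}D[\cdots]|\le n(2\pi+4n)\quad\text{for all }s_1,\dots,s_n. \tag{5}
$$

In particular, $\theta$ is bounded.

For continuity, fix $i\in K$. The integrand vanishes outside the disc $r\le s_i$. The factors $h_s$ and $F_l$ are bounded and pointwise continuous in their parameters. Also, $\ell_s(x,y)=s^{-2}\ell_1(x/s,y/s)$ and $\ell_1$ is locally integrable, so $s\mapsto\ell_s$ is continuous in $L^1_{\rm loc}$. Dominated convergence shows that $\theta$ is continuous.

Finally, each term of the expanded integrand of (2) has exactly one factor for each index in $[n]$. By (3) and independence, the integrand for general laws is almost everywhere the expectation of the integrand with parameters $S_1,\dots,S_n$. The same holds without the factors $F_l$. The bound (5) and Fubini's theorem finish the proof. ∎

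If $f$ is the density of $\xi$, the substitution $t=|\xi^2-r^2|^{1/2}$ gives another useful form:

$$
H(x,y)=\int_0^\infty f\big(\sqrt{r^2+t^2}\big)\,dt-\mathrm i\int_0^{|x|}f\big(\sqrt{r^2-t^2}\big)\,dt. \tag{6}
$$

## 3. Proof of Theorem 1

### Two known facts

The first is the conic Crofton formula [11, §6.5]. Let $C$ be a polyhedral cone in an $N$-dimensional Euclidean space, and assume that $C$ is not a linear subspace. If $L$ is a uniform random subspace of codimension $m\in[N]$, then

$$
\mathbb P(C\cap L=\{0\})=2\big(\upsilon_{m-1}(C)+\upsilon_{m-3}(C)+\cdots\big). \tag{7}
$$

Also, $\sum_j\upsilon_j(C)=1$.

The second is [5, Theorem 1.6]. For $\tau\in(0,\infty)^n$ put
$$
\Delta_J=\operatorname{conv}(e_j/\tau_j:j\in J),\qquad \Delta=\Delta_{[n]},\qquad T_J=\sum_{j\in J}\tau_j^2 .
$$
Let $\Phi$ be the standard normal distribution function, continued analytically. For $\emptyset\ne K\subseteq J$,

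$$
\begin{aligned}
\beta(\Delta_K,\Delta_J)&=\sqrt{\frac{T_J}{2\pi}}\int_{\mathbb R}e^{-T_Jx^2/2}\prod_{j\in J\setminus K}\Phi(\mathrm i\tau_jx)\,dx,\\
\gamma(\Delta_J,\Delta)&=\sqrt{\frac{T_J}{2\pi}}\int_{\mathbb R}e^{-T_Jy^2/2}\prod_{l\notin J}\Phi(\tau_ly)\,dy .
\end{aligned} \tag{8}
$$

For $|J|\le2$ the first formula is immediate, since both sides equal $1$ or $\frac12$.

### The identities to be proved

Call $\lambda\in\mathbb R^n$ *admissible* if $\lambda\neq0$, $\sum_i\lambda_i=0$, and $\lambda_j\ge0$ for all $j\notin K$. Let $\Pi_m$ be the projection onto the first $m$ coordinates. For $1\le m\le d$ define the event
$$
A_m=\Big\{\sum_i\lambda_i\Pi_mX_i\ne0\text{ for every admissible }\lambda\Big\}.
$$
Radial laws give no mass to affine hyperplanes, so the points $\Pi_mX_i$ are almost surely in general position. By Gale's face criterion, $A_d$ is almost surely the event that $X_K$ is a face of $P$. We claim that

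$$
\mathbb P(A_m)=2\sum_{J\supseteq K,\ |J|\in\{m,m-2,\dots\}}\Theta(K,J),\qquad\quad \sum_{J\supseteq K}\Theta(K,J)=1. \tag{9}
$$

### Step 1: Gaussian points

Let $X_i=G_i/\tau_i$, with $G_i$ independent standard Gaussian vectors. Formula (6) gives
$$
H_i=e^{-\tau_i^2r^2/2}\Phi(-\mathrm i\tau_i|x|),\qquad 2\operatorname{Re}H_i=e^{-\tau_i^2r^2/2},\qquad F_i(y)=\Phi(\tau_iy).
$$
Thus $D$ multiplies the bracket in (2) by $T_J$, and the variables separate. The imaginary part of the first integrand in (8) is odd, and its real part is even. Therefore

$$
\Theta(K,J)=\beta(\Delta_K,\Delta_J)\,\gamma(\Delta_J,\Delta). \tag{10}
$$

We now use the random projection argument of Affentranger and Schneider [12]. The tangent cone of $\Delta$ at $\Delta_K$ is
$$
C=\{u\in\tau^\perp:u_j\ge0\text{ for }j\notin K\}.
$$
The substitution $u_i=\lambda_i/\tau_i$ identifies admissible vectors with non-zero elements of $C$. So $A_m$ says that $C$ meets the kernel of $u\mapsto\sum_iu_i\Pi_mG_i$ only at $0$. Inside $\tau^\perp$, this kernel is a uniform subspace of codimension $m$.

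By the definition of conic intrinsic volumes and (10),
$$
\upsilon_{p-1}(C)=\sum_{J\supseteq K,\ |J|=p}\Theta(K,J),\qquad 1\le p\le n.
$$
Hence (7) and $\sum_j\upsilon_j(C)=1$ prove (9) for Gaussian points.

### Step 2: all radial laws

Fix one of the identities in (9). For $R\in(0,\infty)^n$, let $e(R)$ be the difference of its two sides when $X_i=R_iU_i$, where the $U_i$ are independent uniform unit vectors.

The function $e$ is bounded and continuous. For the $\Theta$-terms this follows from Lemma 4, since they equal $\mathbb E\,\theta(R_1|\Pi_3U_1|,\dots,R_n|\Pi_3U_n|)$.

For $\mathbb P(A_m)$, note that in general position $A_m$ is determined by the orientations of the $(m+1)$-tuples of projected points. At any fixed $R$, these orientations are almost surely locally constant in $R$. Dominated convergence gives continuity.

By Lemma 4 and conditioning on the norms, the difference of the two sides for general radial vectors is $\mathbb E\,e(|X_1|,\dots,|X_n|)$. Step 1 therefore says that
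$$
\int_{(0,\infty)^n}e(\sqrt{a_1},\dots,\sqrt{a_n})\prod_{i=1}^na_i^{d/2-1}\exp(-\tau_i^2a_i/2)\,da=0
\quad\text{for all }\tau\in(0,\infty)^n.
$$
By uniqueness of the multivariate Laplace transform, $e=0$ almost everywhere. By continuity, $e=0$ everywhere. This proves (9) for all radial laws.

### Step 3: conclusion

Part (b) is (9) with $m=d$.

On $A_d$, the non-zero elements of $C_K$ are exactly the vectors $\sum_i\lambda_iX_i$ with $\lambda$ admissible. Hence
$$A_m=A_d\cap\{C_K\cap\ker\Pi_m=\{0\}\}.$$
By rotational invariance, we may replace $\ker\Pi_m$ by an independent uniform subspace of codimension $m$. Then (7) gives
$$
\mathbb P(A_m)=2\,\mathbb E[\upsilon_{m-1}(C_K)+\upsilon_{m-3}(C_K)+\cdots;\,A_d].
$$
Comparing with (9) proves (c) by induction on $m$.

If $n=d+1$, then $A_d$ holds almost surely and
$$\beta(X_K,P)=\upsilon_d(C_K)=1-\sum_{m=1}^d\upsilon_{m-1}(C_K).$$
Part (c) and the second identity in (9) now give (a). ∎

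## 4. Examples

For compactly supported laws, let $B_J(y)$ be the $x$-integral of the real part of the bracket in (2). Lemma 4 and Fubini's theorem give
$$
\Theta(K,J)=\frac1{2\pi}\int_{\mathbb R}DB_J(y)\prod_{l\notin J}F_l(y)\,dy .
$$

**Beta laws.** Here $f_i(t)=c_{(\alpha_i-1)/2}(1-t^2)^{(\alpha_i-1)/2}$ on $(-1,1)$. Put $A=\sum_{j\in J}\alpha_j$, $w=\sqrt{1-y^2}$ and $x=w\tanh u$. Formula (6) gives $B_J=w^{A+1}I$ for $|y|<1$, where
$$
I=\int_{\mathbb R}(\cosh u)^{-A-2}\prod_{j\in J\setminus K}\Big(\frac12+\mathrm i\,c_{(\alpha_j-1)/2}\int_0^u\cosh^{\alpha_j}v\,dv\Big)du .
$$
Since $DB_J=(A+1)w^{A-1}I$ and $(A+1)/(2\pi)=c_{A/2}\,c_{(A-1)/2}$, we obtain
$$
\Theta(K,J)=c_{A/2}\,I\int_{-1}^1c_{(A-1)/2}(1-y^2)^{(A-1)/2}\prod_{l\notin J}F_l(y)\,dy .
$$
This recovers (1) and the function $\Theta$ of [4].

**A tetrahedron with a fixed apex.** Let three vertices be uniform on the unit sphere of $\mathbb R^3$, and let the apex lie at distance $a>0$ from the centre. By invariance, we may take the apex uniform on the sphere of radius $a$.

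Put $q=r^2$, $\mu=\sqrt{a^2-q}$ and $\omega=\sqrt{1-q}$. The real part of the bracket in (2) is $\mu(\omega^3-3x^2\omega)/(8a)$ for $q<\min(a^2,1)$, and zero otherwise. At fixed $x$ we have $D=-2\partial_q$. Polar coordinates and integration by parts give the expected angle at the apex:
$$
\frac18-\frac3{16a}\int_0^{\min(a^2,1)}\mu\omega\,dq=\frac{5-3a^2}{64}+\frac{3(1-a^2)^2}{128a}\log\left|\frac{1+a}{1-a}\right| .
$$
At $a=1$ this is $1/32$, in agreement with the angle sum $1/8$ in [1].

**Containing a fixed point.** Let $P$ be the hull of $N\ge3$ uniform points on the unit sphere of $\mathbb R^3$, and let $|z|=a\in(0,1)$. Give the additional point the index $0$, and put $v^2=a^2-y^2$ and $w^2=1-y^2$. For $K=\{0\}$ and $|y|<a$,
$$
B_{\{0\}}=\frac{\pi v^2}{2a},\qquad B_{\{0,1,2\}}=\frac{\pi v^2(2w^2-v^2)}{16a}.
$$
With $F(y)=(1+y)/2$, Theorem 1(b) yields
$$
\mathbb P(z\notin P)=\frac1a\int_{-a}^a\Big[F^N+\binom N2F^{N-1}(1-F)\Big]dy .
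$$
For $N=4$ this says $\mathbb P(z\in P)=(1-|z|^2)^2/8$. Integrating over the ball returns the classical mean volume $4\pi/105$ of a random inscribed tetrahedron.

## 5. Proof of Theorem 2

Put $n=d+1$, $k=n-j$ and $K=[k]$. We use the following standard facts ([8], [13, §3.1]), which hold almost surely.

- The Laguerre tessellation is normal and face-to-face, and its dual is a face-to-face tessellation by simplices.
- The $j$-faces of the tessellation correspond bijectively to the $k$-vertex faces of the dual.
- Any $n$ generators determine a unique pair $(c,t)$ with $|c-z_i|^2-\rho_i^2=t$ for all $i$. They span a dual simplex exactly when no generator has power less than $t$ at $c$.

### Step 1: reduction to volume-weighted angles

The internal angles of the dual simplices around any face sum to $1$. By the mass transport principle, $\nu_j$ is therefore the expected sum of $\sigma_k$ over the dual simplices with $c\in[0,1]^d$.

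The number of generators with power less than $t$ at $c$ is Poisson with mean $\Lambda_d(t)$. The Mecke formula gives
$$
\nu_j=\frac1{n!}\binom nk\,\mathbb E\int_{(\mathbb R^d)^n}\beta(z_K,z_{[n]})\,\mathbf 1_{\{c\in[0,1]^d\}}\,e^{-\Lambda_d(t)}\,dz,
$$
where the expectation is over i.i.d. marks $\rho_1,\dots,\rho_n$.

Substitute $z_i=c+\sqrt{a_i}\,u_i$, with $a_i=t+\rho_i^2>0$ and $u_i\in\mathbb S^{d-1}$. The variables $u_i$ contribute $\prod_ia_i^{(d-1)/2}$ to the Jacobian. The component of $dz_i$ along $u_i$ is $a_i^{-1/2}(\langle z_i-c,dc\rangle+\frac12dt)$. So the Jacobian is
$$\frac{d!}2\operatorname{Vol}(z_{[n]})\prod_ia_i^{d/2-1}.$$

Put $V(z)=\operatorname{Vol}(z_{[n]})\,\beta(z_K,z_{[n]})$. With $du$ denoting surface measure, define
$$
W(a)=\prod_{i=1}^n\frac{a_i^{d/2-1}}2\int_{(\mathbb S^{d-1})^n}V(\sqrt{a_1}u_1,\dots,\sqrt{a_n}u_n)\,du
$$
on $(0,\infty)^n$, and $W=0$ elsewhere. Then

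$$
\nu_j=\frac{2^d}{d+1}\binom nj\int_{\mathbb R}e^{-\Lambda_d(t)}\,\mathbb E\,W(t+\rho_1^2,\dots,t+\rho_n^2)\,dt. \tag{11}
$$

### Step 2: an identity for $W$

For $a\in\mathbb R$ let
$$
g_a(x)=\frac{\kappa_{d-1}}2(a-x^2)_+^{(d-1)/2}+\mathrm i\,\kappa_{d-2}\int_0^x(a-x^2+v^2)_+^{(d-2)/2}\,dv .
$$
The last integrand is supported on a set of length at most $\sqrt{a_+}$. Hence $|g_a|\le C_d\,a_+^{(d-1)/2}$ for a constant $C_d$.

Write $\mathbf 1=(1,\dots,1)$. We claim that for all $a\in\mathbb R^n$,

$$
\int_0^\infty W(a-b\mathbf 1)\,db=2^{-d}\kappa_d\int_{\mathbb R}\prod_{i\in K}2\operatorname{Re}g_{a_i}(x)\prod_{l\notin K}g_{a_l}(x)\,dx. \tag{12}
$$

Both sides vanish outside $(0,\infty)^n$. On that set they are continuous and grow at most polynomially. So it suffices to compare their Laplace transforms at $s\in(0,\infty)^n$.

Put $\tau_i=\sqrt{2s_i}$, $T=\sum_i\tau_i^2$ and
$$
I(\tau)=\int_{\mathbb R}e^{-Tx^2/2}\prod_{l\notin K}\Phi(\mathrm i\tau_lx)\,dx .
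$$
The Laplace transform of $a\mapsto g_a(x)$ at $s_i$ is $\pi^{(d-1)/2}s_i^{-(d+1)/2}e^{-s_ix^2}\Phi(\mathrm i\tau_ix)$. The right side of (12) therefore has transform

$$
2^{-d}\kappa_d\,I(\tau)\prod_i\pi^{(d-1)/2}s_i^{-(d+1)/2}. \tag{13}
$$

By polar coordinates, the left side has transform

$$
\frac2T\prod_i(\pi/s_i)^{d/2}\cdot\mathbb E\,V(G_1/\tau_1,\dots,G_n/\tau_n). \tag{14}
$$

Let $G:\tau^\perp\to\mathbb R^d$ be the map $u\mapsto\sum_iu_iG_i$. It is a standard Gaussian map between $d$-dimensional spaces. The simplex in (14) has volume $|\det G|\operatorname{Vol}(\Delta)$. Its angle at the face indexed by $K$ is $\mathbb P(G^{-1}U\in C\mid G)$, where $U$ is an independent uniform direction and $C$ is the cone from Section 3.

Composing $G$ with an independent uniform rotation of $\tau^\perp$ changes neither its law nor $|\det G|$. Therefore
$$\mathbb EV=\mathbb E|\det G|\cdot\operatorname{Vol}(\Delta)\cdot\beta(\Delta_K,\Delta).$$
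The three factors are
$$
\frac{d!\,\kappa_d}{(2\pi)^{d/2}},\qquad \frac{\sqrt T}{d!\prod_i\tau_i},\qquad\sqrt{\frac T{2\pi}}\,I(\tau),
$$
the last by (8). Their product is $\kappa_d\,T\,I(\tau)\prod_i(2\sqrt{\pi s_i})^{-1}$. Substituting this into (14) gives (13), which proves (12).

### Step 3: conclusion

In (11), write $e^{-\Lambda_d(t)}=\int_t^\infty\Lambda_d'(t')e^{-\Lambda_d(t')}dt'$. Tonelli's theorem gives
$$
\nu_j=\frac{2^d}{d+1}\binom nj\int_{\mathbb R}\Lambda_d'(t)e^{-\Lambda_d(t)}\,\mathbb E\int_0^\infty W\big((t+\rho_i^2-b)_{i\in[n]}\big)\,db\,dt .
$$
Now apply (12), independence of the marks, and $\mathbb E\,g_{t+\rho^2}(x)=M(t,x)$. This gives the stated formula.

To justify exchanging the expectation and the integrals, note that the expected $x$-integral of the modulus of the product in (12) is at most a constant times $\Lambda_d(t)\Lambda_{d-1}(t)^d$. This bound is increasing and grows polynomially. It is integrable against $\Lambda_d'e^{-\Lambda_d}\,dt$ because $\Lambda_d(t)\ge\kappa_dt_+^{d/2}$. ∎

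As a check, $\rho=0$ gives $\nu_0=2$ for $d=2$ and $\nu_0=24\pi^2/35$ for $d=3$. These are the classical Poisson–Voronoi values.

## 6. Proof of Theorem 3

**The inequality.** We interpret angles as projection probabilities, as in [12]. Let $U$ be an independent uniform direction, and let $y_i$ be the projection of $X_i$ onto $U^\perp$, a space of dimension $n-2$. Then $2\,\mathbb E\beta(X_K,P)$ is the probability that $\sum_i\lambda_iy_i=0$ for some $\lambda$ admissible for $K$.

For $|K|=k$ and $\varepsilon\in\{\pm1\}^n$, call $(K,\varepsilon)$ *bad* if $\sum_i\lambda_i\varepsilon_iy_i=0$ for some $\lambda$ admissible for $K$. By symmetry and independence,

$$
\mathbb E\,\sigma_k(P)=2^{-n-1}\,\mathbb E\,\#\{\text{bad pairs}\}. \tag{15}
$$

Almost surely, the points $\varepsilon_iy_i$ are in general position for every $\varepsilon$. Their affine dependence is then unique up to a scalar and has no zero entry.

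Fix $K$ and the signs $\varepsilon_K=(\varepsilon_i)_{i\in K}$. On the two-dimensional space $L=\{a\in\mathbb R^n:\sum_ia_iy_i=0\}$, consider the convex, positively homogeneous function
$$
\phi(a)=\sum_{i\in K}\varepsilon_ia_i+\sum_{j\notin K}|a_j|.
$$
A bad extension of $\varepsilon_K$ gives a zero $a=(\varepsilon_i\lambda_i)_i$ of $\phi$. The ray through $a$ determines the extension, because $\varepsilon_j=\operatorname{sgn}a_j$ for $j\notin K$. Conversely, every zero $a\ne0$ of $\phi$ gives the affine dependence for some extension. So $\phi$ vanishes on only finitely many rays.

If the convex cone $\{\phi\le0\}$ has interior points, then $\phi$ is negative somewhere, and by convexity it is negative on the whole interior. Thus all zeros lie on the boundary of a planar convex cone, which consists of at most two rays. Hence $\varepsilon_K$ has at most two bad extensions.

Now let $Q=\operatorname{conv}(\pm y_1,\dots,\pm y_n)$. A supporting hyperplane of $Q$ contains no antipodal pair, so $Q$ is simplicial by general position.

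Suppose $\operatorname{conv}(\varepsilon_iy_i:i\in K)$ is a face of $Q$. Then some linear functional $\psi$ satisfies $\psi(\varepsilon_iy_i)=1$ for $i\in K$ and $|\psi(y_j)|<1$ for $j\notin K$. A bad extension would give
$$0=\sum_ia_i\psi(y_i)<\phi(a)=0,$$
so there is none. Consequently,
$$
\#\{\text{bad pairs}\}\le2\Big[2^k\binom nk-f_{k-1}(Q)\Big].
$$

By Stanley's theorem [14], a centrally symmetric simplicial $m$-polytope has at least $2^k\binom mk$ faces with $k$ vertices, for $1\le k\le m$. Taking $m=n-2$ and using (15) proves the inequality.

**Sharpness.** Let $X_i=G_i/\tau_i$ with $\tau_i=e^{t\eta_i}$, where the $\eta_i$ are i.i.d. uniform on $[0,1]$ and independent of the $G_i$. These vectors are i.i.d. and radial. By Theorem 1(a) and (10), the expected angle at $X_K$ given $\tau$ is $\beta(\Delta_K,\Delta)$, the angle of the cone $C$.

Relabel so that $\eta_1>\dots>\eta_n$, and use $u_2,\dots,u_n$ as coordinates on $\tau^\perp$. As $t\to\infty$, the induced metric tends to the standard one. The inequality $u_1\ge0$ reads
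$$u_2+\sum_{j\ge3}(\tau_j/\tau_2)u_j\le0,$$
and tends to $u_2\le0$.

The angle of $C$ therefore tends to $2^{k-n}$ if $K$ meets $\{1,2\}$, and to $0$ otherwise. Exactly $\binom nk-\binom{n-2}k$ sets $K$ meet $\{1,2\}$. Dominated convergence completes the proof. ∎
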